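# GLOBAL AND EXACT REGULARITY FOR DEGENERATE ELLIPTIC OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study real selfadjoint degenerate elliptic operators that are invertible on $L^2$ and satisfy a reachability condition. On closed surfaces we determine which of them are globally regular in $C^\infty$. We compute the Sobolev exponent at which regularity breaks down, and the number of obstructions beyond it. In particular, global regularity implies exact regularity in dimension two. In every higher dimension it does not.

## 1. Introduction

Let $M$ be a closed connected $C^\infty$ manifold with a smooth positive density $\sigma$, and consider
$$Lu=-\operatorname{div}(A\,du)+bu .$$
Here $A$ is a smooth nonnegative symmetric form on $T^*M$, and $b$ is smooth and real. Every formally selfadjoint second-order operator with real smooth coefficients and nonnegative principal symbol has this form. We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2$ and $H^s$.

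**Definition.** $L$ is *globally regular* if every distribution $u$ with $Lu\in C^\infty(M)$ is smooth. It is *exactly regular in $H^s$* if $u\in L^2$ and $Lu\in H^s$ imply $u\in H^s$ and $\|u\|_s\le C_s\|Lu\|_s$. It is *exactly regular* if this holds for all $s\ge0$.

A Lipschitz path $\gamma$ is *subunit* if $\langle\dot\gamma,\xi\rangle^2\le A(\xi,\xi)$ for all covectors $\xi$, at almost every time. Christ [C1] considered three hypotheses:

(1.1) the set where $L$ is elliptic is dense;

(1.2) $\|u\|\le C\|Lu\|$ for smooth $u$;

(1.3) any two points lie on a common subunit path.

He proved that an operator on a surface can satisfy all three without being globally regular. We identify all such operators. Hypothesis (1.1) is not needed for this.

**Theorem 1.1.** *Let $\dim M=2$, and assume (1.2) and (1.3). The following are equivalent.*

(a) *$L$ is globally regular.*

(b) *$L$ is exactly regular.*

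(c) *There is no nonconstant subunit path at every point of which $\det A$ vanishes to order exactly two.*

A quantitative form, Theorem 2.3, also proves the formula for the codimension of the range that was conjectured in [C1, §2].

Kohn asked whether (a) implies (b) for the $\bar\partial$-Neumann problem, and [C1, §9] poses this question for selfadjoint second-order operators satisfying (1.2). Among operators as above satisfying (1.1)–(1.3), the implication holds only in dimensions at most two.

**Theorem 1.2.** *Let $n\ge3$ and $\delta>0$. On some closed $n$-manifold there is an operator $L$, satisfying (1.1)–(1.3), that is globally regular but is not exactly regular in $H^s$ for any $s\ge\delta$. Moreover $L^{-1}$ maps $H^{s+\varepsilon}$ boundedly to $H^s$ for all $s\ge0$ and $\varepsilon>0$.*

Earlier sufficient conditions for regularity rest on compactness ([KN]; see also [D]), on nearly commuting vector fields [BS], or on a group symmetry (see [AFR]). The examples of [C1] are modelled on the worm domain [C2], and [C3] surveys this circle of ideas.

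The model operator of Section 4, its Mellin analysis, and its derivation by rescaling come from [C1], following Barrett [Ba]. The index formula is an analogue of the one for manifolds with cylindrical ends [LM]. From Christ and Fu [CF] we take two ideas for Theorem 1.2: the Aharonov–Bohm effect on a plane region with a dense set of tiny holes, and the use of the pigeonhole principle to find frequencies that escape it. We combine these with a hyperbolic toral automorphism and a random choice of fluxes.

## 2. Preliminaries and Results

Through Section 6, $M$ is a surface and (1.2), (1.3) hold. Put $Z=\{\det A=0\}$.

If $A(z)=0$, then $A=O(\operatorname{dist}(\cdot,z)^2)$, and Gronwall's inequality shows that no subunit path leaves $z$. So $A$ has rank one on $Z$, and its range there extends to a smooth line field $\ell$ near $Z$. A *degenerate arc* is a maximal connected piece of an integral curve of $\ell$ contained in $Z$. These arcs partition $Z$.

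Given a function $x$ with $A(dx,dx)>0$, choose a second coordinate $t$ that is constant along the vector field $A\,dx$. We call such coordinates *adapted*. In them $d\sigma=\rho\,dx\,dt$ and
$$L_0:=\rho L=-\partial_x\,p\,\partial_x-\partial_t\,q\,\partial_t+\beta,\qquad p>0,\quad q\ge0 .$$
Then $Z=\{q=0\}$, and degenerate arcs are horizontal. Put $\kappa=\frac12\partial_t^2q$. As for any smooth nonnegative function, on compact sets we have
$$|\nabla q|\le C\sqrt q. \tag{2.1}$$

**Lemma 2.1.** *There are finitely many adapted coordinate rectangles, with coefficients smooth up to the boundary and $q>0$ near the vertical sides, such that each degenerate arc is a point or a compact segment in the interior of one of them.*

*Proof.* Suppose that an integral curve of $\ell$ stays in $Z$ for all positive times. Its limit set then contains a complete integral curve lying in $Z$. Locally the latter is $\{t=0\}$, and subunit paths satisfy $|\dot t|\le C\sqrt q\le C|t|$. They cannot leave the curve, contrary to (1.3).

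Hence each degenerate arc $J$ is a point or a compact embedded arc. Choose $x$ increasing along $J$, and take a flow box for $A\,dx$. By maximality, $q(x,0)>0$ at points just beyond either end of $J$, so a thin rectangle about $J$ has $q>0$ near its vertical sides. Any degenerate arc meeting this rectangle lies in it. Finitely many such rectangles cover $Z$. $\square$

Assign to each degenerate arc $J$ one of these rectangles, translated so that $J=[x_-,x_+]\times\{0\}$. Call $J$ *hyperbolic* if $x_-<x_+$ and $\kappa\not\equiv0$ on $J$. On an arc of positive length, $\kappa>0$ exactly where the Hessian of $\det A$ is nonzero. A subunit path in $Z$ is tangent to $\ell$, so (c) says that there are no hyperbolic arcs.

On a hyperbolic arc, with all coefficients evaluated at $t=0$, consider the eigenvalue problem
$$Hg=w\kappa g,\quad g(x_\pm)=0,\qquad\text{where } H=-\partial_x\,p\,\partial_x+\beta+\tfrac14\kappa . \tag{2.2}$$

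**Proposition 2.2.** *The eigenvalues of (2.2) are simple and have the form $s_m(J)^2$, where $0<s_0(J)<s_1(J)<\cdots\to\infty$. For each $s$, only finitely many pairs $(J,m)$ satisfy $s_m(J)\le s$.*

Let $\Sigma$ be the set of all the $s_m(J)$. Put $s_*=\min\Sigma$, with $s_*=\infty$ if $\Sigma$ is empty, and
$$d(s)=2\,\#\{(J,m):s_m(J)<s\},\qquad N_s=\{v\in H^{-s}:Lv=0\}.$$
Section 3 shows that $L$ has a bounded inverse on $L^2$.

**Theorem 2.3.**

(i) *For $s\ge0$, $L$ is exactly regular in $H^s$ if and only if $s<s_*$.*

(ii) *If $s>0$ and $s\notin\Sigma$, then $\dim N_s=d(s)$. For $f\in H^s$ we have $L^{-1}f\in H^s$ if and only if $f$ annihilates $N_s$.*

(iii) *If $\Sigma$ is empty, then $L$ is globally regular.*

Theorem 1.1 follows. If (c) holds, (i) and (iii) give (b) and (a). If (c) fails, then (b) fails by (i). In that case (ii) shows that for every $s>s_*$ there are smooth $f$ with $L^{-1}f\notin H^s$, so (a) fails too.

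The operators of [C1] have one degenerate arc, with $\kappa>0$ throughout. For them the codimension in (ii) is $2(j+1)$ when $s_j<s<s_{j+1}$, as predicted there.

## 3. $L^2$ Theory

Define
$$|u|_+^2=\int\big(A(du,d\bar u)+|u|^2\big)\,d\sigma,\qquad |f|_-=\sup\{|\langle f,v\rangle|:v\in C^\infty,\ |v|_+\le1\},$$
and let $\mathcal V\subset L^2$ be the completion of $C^\infty$ in $|\cdot|_+$. Integration by parts gives, for smooth $u$,
$$|u|_+\le C(|Lu|_-+\|u\|). \tag{3.1}$$

In an adapted chart, the Poisson bracket of $p\xi^2+q\tau^2$ with a symbol $\pi$ is
$$\xi\,(2p\pi_x-\xi p_x\pi_\xi-\xi p_t\pi_\tau)+\tau\,(2q\pi_t-\tau q_t\pi_\tau-\tau q_x\pi_\xi).$$
So if $P$ is a pseudodifferential operator of order zero localized in the chart, then
$$[L_0,P]=\partial_xB_1+\partial_t(qB_2+q_tB_3+q_xB_4)+B_5 \tag{3.2}$$
with each $B_j$ of order zero. By (2.1), a partition of unity and duality,
$$|[L,P]u|_-\le C\|u\|,\qquad \|[L,P]u\|\le C|u|_+ , \tag{3.3}$$
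uniformly for $P$ in bounded subsets of $S^0_{1,0}$.

**Lemma 3.1.** *$L$ is a bijection from $\{u\in L^2:Lu\in L^2\}$ onto $L^2$, with bounded inverse. For smooth $u$ we have $\|u\|\le C|Lu|_-$.*

*Proof.* Let $u,Lu\in L^2$, and let $S_h$ be smoothing operators, bounded in $S^0_{1,0}$, that tend to the identity. By (3.1) and (3.3), $|S_hu|_+$ is bounded. Hence $u\in\mathcal V$ and $|u|_+\le C\|Lu\|+C\|u\|$. By (3.3) again, $LS_hu$ is bounded in $L^2$, so it converges weakly to $Lu$. Thus $u$ lies in the closure of $C^\infty$ for the graph norm.

So $L$ is essentially selfadjoint, and (1.2) makes it invertible. Finally,
$$\|u\|^2=\langle Lu,L^{-1}u\rangle\le|Lu|_-\,|L^{-1}u|_+\le C|Lu|_-\|u\|.\qquad\square$$

## 4. A Model

We use the standard semiclassical calculus and defect measures [Z]. Let $I=\sum_{k\ge0}\Delta_k$ be a Littlewood–Paley decomposition by functions of a Laplacian on $M$. Put $a_k(u)=\|\Delta_ku\|$, with $a_k=0$ for $k<0$.

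Given integers $k_n\to\infty$, write $h=2^{-k_n}$. A sequence of distributions $u_n$ is *tame* if $a_{k_n+j}(u_n)\le C2^{N|j|}$ for some $C,N$ and all $j,n$. It is *negligible* if, in addition, $a_{k_n+j}(u_n)\to0$ for each $j$.

Let $\Psi$ be the class of semiclassical operators of order zero with symbols compactly supported in $T^*M\setminus0$. For $P\in\Psi$, $\|Pu_n\|$ is $O(1)$ for tame sequences and $o(1)$ for negligible ones. We pass to subsequences freely. Thus a tame sequence has limits
$$\alpha_j=\lim_n a_{k_n+j}(u_n),$$
and a measure $\mu$ on $T^*M\setminus0$ such that $\|Pu_n\|^2\to\int|\pi|^2d\mu$ when $P\in\Psi$ has principal symbol $\pi$. We have $\mu=0$ if and only if every $\alpha_j$ vanishes.

Suppose that $u_n$ and $Lu_n$ are both tame. Formula (3.2) holds with $B_j\in\Psi$ when $P\in\Psi$, so (3.1) gives
$$|Pu_n|_+=O(1). \tag{4.1}$$
By ellipticity, $Pu_n=O(h^2)$ if the symbol of $P$ is supported off $\Gamma=\{\xi=q=0\}$. In particular $\mu$ is supported in $\Gamma$.

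Fix a hyperbolic arc $J$, and put $S=J\times\mathbb R\times\{+,-\}$. With $\hat u$ the unitary Fourier transform in $t$, the map
$$\mathcal M_hu(x,r,\pm)=(e^r/h)^{1/2}\,\hat u(x,\pm e^r/h)$$
is unitary and converts $t\partial_t+\frac12$ into $-\partial_r$. Since $\partial_tt^2\partial_t=(t\partial_t+\frac12)^2-\frac14$, the natural model for $L_0$ on $S$ is
$$\mathcal L=H-\kappa(x)\,\partial_r^2 .$$

Take cutoffs $\chi$ and $\zeta$ with values in $[0,1]$, where $\chi$ is supported in the rectangle and equals $1$ near $J$, and $\zeta\in C_0^\infty(\mathbb R)$ equals $1$ near $0$. By (4.1), the functions $W_n=\mathcal M_h\,\zeta(hD_x)\chi u_n$ and their $x$-derivatives are bounded in $L^2(|r|\le R)$ for every $R$. A weak limit of $W_n$, restricted to $S$, is called a *profile* of $(u_n)$ at $J$.

For $V$ smooth and compactly supported in the interior of $S$, put
$$V_h=\chi\mathcal M_h^{-1}V,\qquad f_h^V=\rho^{-1}V_h .$$
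These functions are microlocalized in a compact subset of $T^*M\setminus0$, and are $O(h^\infty)$ outside any neighborhood of $J$. In particular $\|f^V_h\|_s=O(h^{-s})$.

**Lemma 4.1.** *A profile $W$ vanishes at $x=x_\pm$. For some fixed $i_0$ it satisfies*
$$\|W\|_{L^2(|r-j\log2|\le1)}\le C\sum_{|i|\le i_0}\alpha_{j+i}. \tag{4.2}$$
*For every $V$ as above,*
$$\langle u_n,f_h^V\rangle\to\langle W,V\rangle,\qquad \langle Lu_n,V_h\rangle\to\langle W,\mathcal LV\rangle. \tag{4.3}$$

*Proof.* If $q(x_0,0)>0$, then $\mu$ has no mass over a neighborhood of $(x_0,0)$, so the limit of $W_n$ vanishes for $x$ near $x_0$. Such points $x_0$ accumulate at $x_\pm$ from outside $J$. The limit is continuous in $x$ with values in $L^2_{\rm loc}$, so it vanishes at $x_\pm$.

Estimate (4.2) holds because $|\tau|$ is comparable to the length of the covector on the support of $\mu$. The first limit in (4.3) follows from the unitarity of $\mathcal M_h$.

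For $x\in J$ we have $q(x,t)=\kappa(x)t^2+O(t^3)$, and $\mathcal M_h^{-1}V$ is a rescaled Schwartz function of $t/h$. Hence $L_0V_h-(\mathcal LV)_h$ is $O(h)$ in $L^2$. It is microlocalized in the same compact set, so its pairing with $u_n$ tends to zero. This gives the second limit. $\square$

*Proof of Proposition 2.2.* For a test function $F$ on $S$, put $u_n=L^{-1}f_h^F$. A profile satisfies $\mathcal LW=F$, the Dirichlet condition, and $\|W\|\le C\|F\|$. The constant is independent of $J$, because there are only finitely many rectangles.

By duality, $\|V\|\le C\|\mathcal LV\|$ for $V=g(x)\varphi(r)$ with $g\in H^2\cap H^1_0(J)$ and $\varphi\in C_0^\infty$. Take $\varphi=e^{i\nu r}\varphi_0(r/R)$ and let $R\to\infty$. This gives
$$\|g\|\le C\|(H+\nu^2\kappa)g\|\qquad(\nu\in\mathbb R). \tag{4.4}$$
Thus $H$ is invertible. The operator $\sqrt\kappa\,H^{-1}\sqrt\kappa$ on $L^2(\{\kappa>0\})$ is compact and selfadjoint. It is injective, since $H$ is local. Its eigenvalues are the reciprocals of those of (2.2), which are positive by (4.4) and simple by uniqueness for ordinary differential equations. Let $g_m$ be real eigenfunctions of (2.2). The functions $\sqrt\kappa\,g_m$ are complete in $L^2(\{\kappa>0\})$.

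From (4.4) and integration by parts,
$$\|g_0\|_\infty\le C\|Hg_0\|\le Cs_0(J)^2\,\|\kappa\|_{L^2(J)}\|g_0\|_\infty .$$
So if $s_0(J)\le s$, then $\kappa\ge c$ on a subinterval of $J$ of length $c$, where $c=c(s)>0$.

Suppose that infinitely many arcs had this property. Then, in one rectangle, infinitely many of the subintervals would cross one vertical line, at distinct points. At an accumulation point of these we have $q=0$ and $\kappa\ge c$. Such a zero of $q$ is isolated on its vertical line, a contradiction. $\square$

If a profile satisfies $\mathcal LW=F$, then on each sheet of $S$ the function $y_m(r)=\int W\kappa g_m\,dx$ satisfies
$$s_m^2y_m-y_m''=\int Fg_m\,dx. \tag{4.5}$$
If $F=0$ and all $y_m$ vanish, then $\kappa W=0$. Hence $HW=0$, and so $W=0$.

## 5. Concentration on Hyperbolic Arcs

The next result shows that the models detect every high-frequency obstruction, however complicated $Z$ may be.

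**Proposition 5.1.** *Let $u_n$ be tame and $Lu_n$ negligible. If $\mu\ne0$, then $(u_n)$ has a nonzero profile at some hyperbolic arc.*

*Proof. Step 1: in some rectangle, $\mu$ has positive mass over $\{\kappa>0\}$.* Suppose not. In any one of the rectangles take $P=P_1P_2\in\Psi$, where
$$P_1=\eta(x)\zeta(hD_x),\qquad P_2=\phi(t)\psi(hD_t).$$
Here $\psi\in C_0^\infty(\mathbb R\setminus0)$, the product $\eta\phi$ is supported in the rectangle, and $\eta=1$ near the projection of $Z$ to the $x$-axis. The last condition can be met because $q>0$ near the vertical sides.

The symbol of $P_1$ equals $1$ near $\Gamma$, so every term of $[L_0,P]u_n$ in which it is differentiated is $O(h)$. For $P_2$ we have
$$[\partial_xp\partial_x,P_2]=\partial_x[p,P_2]\partial_x,$$
$$[\partial_tq\partial_t,P_2]=\partial_tq[\partial_t,P_2]+\partial_t[q,P_2]\partial_t+[\partial_t,P_2]q\partial_t .$$
The expansions of these commutators involve only $t$-derivatives of the coefficients. Therefore
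$$[L_0,P]u_n=\partial_xB_1u_n+\partial_t(qB_2+q_tB_3)u_n+B_4u_n+O(h),$$
where $B_j\in\Psi$. The principal symbol of $B_1$ is divisible by $\xi$, and that of $B_4$ lies in the ideal generated by $q,q_t,q_{tt}$. Both vanish $\mu$-almost everywhere. Hence $B_1u_n$, $B_4u_n$ and $\sqrt q\,B_2u_n$ tend to zero in $L^2$.

The remaining term has $|\cdot|_-$ norm at most $C\|\varpi B_3u_n\|$, where $\varpi=|q_t|/\sqrt q$ off $Z$ and $\varpi=0$ on $Z$. This function is bounded, by (2.1). It tends to zero at each point where $q=\kappa=0$. Indeed, near such a point,
$$0\le q(x,t+y)\le q+q_ty+\tfrac12\varepsilon y^2$$
for $y=-q_t/\varepsilon$, which gives $q_t^2\le2\varepsilon q$. Since $\mu$ lives over these points, $\|\varpi B_3u_n\|\to0$.

Thus $|LPu_n|_-\to0$, and Lemma 3.1 gives $Pu_n\to0$. At any point of $\Gamma$ some such $P$ is elliptic, so $\mu=0$. This is a contradiction.

*Step 2: $\mu$ has positive mass over the part of some hyperbolic arc where $\kappa>0$.* Choose $P\in\Psi$, localized in the rectangle from Step 1, such that $|\pi|^2\mu$ has mass over $\{\kappa>0\}$.

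By (4.1), the maps $x\mapsto Pu_n(x,\cdot)\in L^2(dt)$ are uniformly bounded and uniformly Hölder continuous. So the measures $|Pu_n(x,t)|^2dt$ converge weakly, for every $x$, to measures $m^x$ that are continuous in $x$ in total variation. The projection of $|\pi|^2\mu$ to $M$ is $\rho\,dm^x\,dx$. By continuity, $\int q\,dm^x=0$ for every $x$.

For some $x_0$, the measure $m^{x_0}$ charges $\{t:q(x_0,t)=0,\ \kappa(x_0,t)>0\}$. This set is discrete, so $m^{x_0}$ has an atom $t_0$ in it. By continuity, $m^x\{t_0\}\ge c>0$ for $x$ in an interval about $x_0$. Hence $q(x,t_0)=0$ on that interval, which therefore lies in a hyperbolic arc $J$ with the required property.

*Step 3.* Pass to the rectangle assigned to $J$. There are an open interval $I$, with $\kappa>0$ on $\bar I\subset J$, and a function $\psi\in C_0^\infty(\mathbb R\setminus0)$, such that $w_n=\psi(hD_t)\zeta(hD_x)\chi u_n$ satisfies
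$$\liminf\|w_n\|_{L^2(I\times(-\varepsilon,\varepsilon))}\ge c>0$$
for every $\varepsilon>0$. Fix $\varepsilon$ so small that $q\ge ct^2$ on this set.

Write $w_n=h\partial_tw_n'$, where $w_n'$ is defined in the same way with $\psi(\tau)/i\tau$. By (4.1), $(t/h)w_n=t\partial_tw_n'$ is bounded in $L^2(I\times(-\varepsilon,\varepsilon))$. So for large $R$, the norm of $h^{1/2}w_n(x,hy)$ in $L^2(I\times(-R,R))$ stays above $c/2$. These rescaled functions are bounded in $H^1$. By Rellich's theorem they have a nonzero limit, so the profile is nonzero. $\square$

**Corollary 5.2.** *Let $u_n$ be tame and $Lu_n$ negligible. Suppose that $\alpha_j\le C\max(2^{-s_1j},2^{-s_2j})$, where $s_1\le s_2$. Then on each sheet, every profile is a finite combination of functions $g_m(x)e^{\gamma r}$ with $\gamma=\pm s_m(J)$ and $-\gamma\in[s_1,s_2]$. If $[s_1,s_2]$ misses $\Sigma\cup(-\Sigma)$, then all $\alpha_j$ vanish.*

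*Proof.* By (4.5), $y_m$ is a combination of $e^{\pm s_mr}$. The bound (4.2) as $r\to\pm\infty$ allows only the stated exponents. Subtract the corresponding terms from $W$ and use the observation after (4.5). The last assertion follows from Proposition 5.1. $\square$

## 6. The Range in $H^s$

**Lemma 6.1.** *Let $s_1<s<s_2$, and suppose that $[s_1,s_2]$ misses $\Sigma\cup(-\Sigma)$. If $u\in H^{s_1}$ and $Lu\in H^s$, then $u\in H^s$ and*
$$\|u\|_s\le C\|Lu\|_s+C\|u\|_{s_1}.$$

*Proof.* Put $\omega(j)=\min(2^{s_1j},2^{s_2j})$ and $A_k(u)=\sup_j\omega(j-k)a_j(u)$. There are $C,k_0$ such that, for all $u$,
$$a_k(u)\le\tfrac12A_k(u)+CA_k(Lu)\qquad(k\ge k_0). \tag{6.1}$$
Otherwise we could find $u_n$ and $k_n\to\infty$ with $a_{k_n}(u_n)=1$, $A_{k_n}(u_n)\le2$ and $A_{k_n}(Lu_n)\to0$. This contradicts Corollary 5.2.

Since $\omega(i)\omega(j)\le\omega(i+j)$, inequality (6.1) implies
$$A_k(u)\le\tfrac12A_k(u)+CA_k(Lu)+C2^{-s_2k}\|u\|_{s_1}.$$
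The quantity $A_k(u)$ is finite because $u\in H^{s_1}$, so the first term on the right can be absorbed. For some $\varepsilon>0$,
$$2^{sk}A_k(f)\le\sum_j2^{-\varepsilon|j-k|}\,2^{sj}a_j(f).$$
Multiplying by $2^{sk}$ and taking $\ell^2$ norms in $k\ge0$ proves the lemma. $\square$

*Proof of Theorem 2.3.* The lemma gives (iii), and with $s_1=0$ it gives exact regularity for $s<s_*$. It also shows that $N_\varepsilon\subset L^2$ for $0<\varepsilon<s_*$, whence $N_\varepsilon=0$.

Let $R^s=\{f\in H^s:L^{-1}f\in H^s\}$. For $0<s\notin\Sigma$, the lemma, interpolation and Lemma 3.1 give
$$\|L^{-1}f\|_s\le C\|f\|_s\qquad(f\in R^s). \tag{6.2}$$
In particular $R^s$ is then closed.

For any $s>0$, consider the triples $\iota=(J,m,\pm)$ with $s_m(J)\le s$. Let $V_\iota=g_m(x)e^{s_mr}$ on the indicated sheet of $J$, and $V_\iota=0$ on the other. These functions are linearly independent. Choose real test functions $F_\iota$, at the same arcs, such that $\langle V_\iota,F_{\iota'}\rangle=\delta_{\iota\iota'}$ whenever $\iota,\iota'$ belong to one arc. Write $f_{\iota,h}=f_h^{F_\iota}$.

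*A lower bound for the codimension.* Assume (6.2). We claim that for small dyadic $h$, no nontrivial combination of the $f_{\iota,h}$ lies in $R^s$. Otherwise there are unit vectors $c^{(n)}\to c$ such that $u_n=L^{-1}\sum c^{(n)}_\iota f_{\iota,h}$ satisfies $\|u_n\|\le C$ and $\|u_n\|_s\le Ch^{-s}$. Hence $\alpha_j$ is bounded, and $\sum2^{2sj}\alpha_j^2<\infty$ by Fatou's lemma.

Fix $\iota=(J,m,\pm)$. The profile at $J$ solves $\mathcal LW=\sum c_{\iota'}F_{\iota'}$, summed over the triples at $J$. For large $|r|$, the function $y_m$ is a combination of $e^{\pm s_mr}$. By (4.2), it is a multiple of $e^{s_mr}$ near $-\infty$. It vanishes near $+\infty$, since $s_m\le s$. Multiplying (4.5) by $e^{s_mr}$ and integrating gives $c_\iota=0$. So $c=0$, which is impossible.

Exact regularity in $H^s$ means that (6.2) holds and $R^s=H^s$. It therefore fails for all $s\ge s_*$, which proves (i). For $s\notin\Sigma$ we have shown that $\operatorname{codim}R^s\ge d(s)$.

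*An upper bound.* Let $0<s\notin\Sigma$, and suppose that $\dim N_s>d(s)$. For each $n$, choose a nonzero $v_n\in N_s$ that annihilates all $f_{\iota,2^{-n}}$. With $\Omega(j)=\max(1,2^{sj})$, normalize so that
$$\sup_j\,a_j(v_n)/\Omega(j-n)=1,$$
and choose an index $k_n$ at which the quotient exceeds $\frac12$. After passing to a subsequence, one of three cases occurs.

1. The sequence $k_n$ is bounded. Then $v_n$ has a nonzero weak limit $v$ with $Lv=0$ and $a_j(v)\le1$ for all $j$. This contradicts $N_\varepsilon=0$.

2. We have $k_n\to\infty$ and $|k_n-n|\to\infty$. Then $v_n/\Omega(k_n-n)$ is tame, with $\alpha_0\ge\frac12$, and either $\alpha_j\le1$ for all $j$ or $\alpha_j\le2^{sj}$ for all $j$. This contradicts Corollary 5.2, since neither $0$ nor $s$ lies in $\Sigma$.

3. The difference $k_n-n$ is bounded. Work at the scale $h=2^{-n}$. By Corollary 5.2, every profile is a combination of the $V_\iota$. By (4.3) it annihilates the $F_\iota$, so it is zero. This contradicts Proposition 5.1.

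Thus $\dim N_s\le d(s)$. The closed subspace $R^s$ contains $L(C^\infty)$, so its annihilator is contained in $N_s$. That annihilator has dimension at least $d(s)$, and therefore equals $N_s$. This proves (ii). $\square$

## 7. An Example in Dimension Three

The notation of Sections 7–9 is independent of that of Sections 2–6. We write $\mathbb T=\mathbb R/\mathbb Z$ and $\|\theta\|_*=\operatorname{dist}(\theta,\mathbb Z)$.

In the example, each circuit of $M$ multiplies the frequency by a fixed factor. Magnetic barriers damp most frequencies on each circuit. Some frequencies pass undamped for arbitrarily many circuits, which destroys exact regularity. These runs are too short to destroy smoothness.

**The manifold.** Let $b\ge1$ be a large absolute constant, to be fixed in Section 8, and put $\kappa=\sqrt{b+1}$. Choose an integer $N\ge3$ so that the larger root $\lambda$ of $\lambda+\lambda^{-1}=N$ satisfies $\kappa<\delta\log\lambda$. Form $M$ from the *cell* $[0,1]\times\mathbb T^2$, with measure $dx\,dy\,dt$, by identifying
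$$(1,y,t)\sim(0,\,t+Ny,\,-y).$$
The character $e^{2\pi i(my+\xi t)}$ at $x=1$ becomes the character with frequency $(\xi,N\xi-m)$ at $x=0$. The field $T=\partial_y-\lambda^{-1}\partial_t$ at $x=1$ becomes $\lambda T$ at $x=0$.

Choose a smooth function $\gamma(x)\in[1,\lambda]$, equal to $\lambda$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. Then $\gamma T$ is smooth on $M$. Put $B=(0,1)\times\mathbb T$ and $\Delta_\gamma=\partial_x^2+\gamma^2\partial_y^2$.

**The strips.** For $j\ge1$ let $S_j=[\frac14+2^{-j-2},\frac14+2^{-j-1}]\times\mathbb T$. Tile $S_j$ by squares of side $l_j=2^{-j-2}/n_0$, where the integer $n_0$ is a large absolute constant. In each square mark the points corresponding to $(\frac14,\frac12)$ and $(\frac34,\frac12)$ in the unit square.

Let $g_j$ be a unimodular function on $B$, smooth away from the marks of $S_j$. We require that it equal $1$ off $S_j$ and near the edges of the squares, and have winding numbers $+1$ and $-1$ about the two marks of each square.

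**The holes.** Let $(z_i)_{i\ge1}$ list all the marks together with a countable dense subset of $B$. By cutting off a local fundamental solution, choose $G_i\ge0$, compactly supported in $B$ and smooth off $z_i$, with a logarithmic pole at $z_i$ and with $\Delta_\gamma G_i$ bounded off $z_i$. Let $d_i$ be the distance from its support to $\partial B$.

Since $\|\min(1,cG_i)\|_{H^1}\to0$ as $c\to0$, we can choose $c_i>0$ with
$$\lambda\|\min(1,c_iG_i)\|_{H^1}\le2^{-i}e^{-1/d_i},\qquad c_i\sup_{B\setminus\{z_i\}}|\Delta_\gamma G_i|\le2^{-i}e^{-\kappa}. \tag{7.1}$$
Put $G=\sum_i\min(1,c_iG_i)\in H^1_0(B)$.

The *holes* are open discs $D_i$ centered at $z_i$, so small that $c_iG_i\ge1$ on $D_i$. At a mark of $S_j$ we also require the radius to be less than $l_j/16$. Choose a smooth function $\omega(x,y)\ge0$, positive exactly on $\bigcup D_i$ and vanishing to infinite order on $\partial B$.

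**The fluxes.** Let $\mathfrak a_j$ be a smooth real 1-form supported in $S_j$. We require that it equal $dg_j/(2\pi ig_j)$ outside a compact subset of the holes centered at the marks of $S_j$. Let $\chi_j$ be a smooth function with values in $[0,1]$ that vanishes near this compact subset, with $1-\chi_j$ compactly supported in those holes. Put $K_j=\|\mathfrak a_j\|_\infty$.

By the pigeonhole principle there are numbers $1=R_0\le R_1\le\cdots$ with the following property. For all $n\ge1$ and all real $\theta_1,\dots,\theta_n$, some nonzero $(m,\xi)\in\mathbb Z^2$ with $|m|+|\xi|\le R_n$ satisfies
$$|m-\xi/\lambda|+\sum_{j\le n}K_j\big(\|\theta_jm\|_*+\|\theta_j\xi\|_*\big)\le1/n. \tag{7.2}$$
Choose $\vartheta_j>0$ so small that
$$\vartheta_j\|\mathfrak a_j\|_{C^j}\le2^{-j},\qquad\vartheta_j|\nabla\chi_j|\le2^{-j}\omega,\qquad\vartheta_jK_jR_{j-1}\le2^{-j}. \tag{7.3}$$

Given $\theta_j\in[0,\vartheta_j]$, write $\sum\theta_j\mathfrak a_j=a_1\,dx+a_2\,dy$, and define
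$$X_1=\partial_x+a_1\partial_t,\qquad X_2=\gamma\,(T+a_2\partial_t),\qquad X_3=\omega\,\partial_t,$$
$$L=b-X_1^2-X_2^2-X_3^2 .$$
The $X_i$ are smooth divergence-free vector fields on $M$, so (1.2) holds. They span the tangent space over the holes, which gives (1.1). Using $X_1$ and $X_2$ one can follow any path in $\bar B$, and over a hole one can move freely in $t$. This gives (1.3).

Let $Q(u,v)=b\langle u,v\rangle+\sum\langle X_iu,X_iv\rangle$, and let $Q_0$ be the same form without $X_3$. By Friedrichs' lemma, $C^\infty$ is dense in $\{u\in L^2:X_1u,X_2u,X_3u\in L^2\}$. The Lax–Milgram theorem on this space defines $L^{-1}$.

**Proposition 7.1.** *Let the $\theta_j$ be independent and uniformly distributed in $[0,\vartheta_j]$. Almost surely, $L^{-1}$ maps $H^S$ boundedly to $H^{S-3}$ for every integer $S\ge3$.*

**Proposition 7.2.** *For every choice of the $\theta_j$, $L^{-1}$ fails to be bounded on $H^s$ when $s>\kappa/\log\lambda$.*

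These imply Theorem 1.2 for $n=3$. By Proposition 7.1, $L$ maps $C^\infty$ onto $C^\infty$. By duality it is injective on distributions, and so it is globally regular. Interpolation with the $L^2$ bound gives $L^{-1}:H^{\varrho S}\to H^{\varrho(S-3)}$ for $0\le\varrho\le1$. Taking $\varrho=s/(S-3)$ with $S$ large makes the loss $3\varrho$ less than $\varepsilon$. Higher dimensions are treated at the end of Section 9.

## 8. Regularity with Small Loss

In the cell, expand $u=\sum_\xi u_\xi$, where $u_\xi$ has frequency $\xi$ in $t$. These components are orthogonal for $Q$ and interact only through the identification of the two ends. Put
$$\epsilon(\xi)=2^{-\#\{j\,:\,\|\theta_j\xi\|_*\ge1/8\}}.$$
By the *energy* of $u$ on a set we mean the integral there of $b|u|^2+\sum|X_iu|^2$.

**Lemma 8.1.** *Let $u$ be a finite-energy solution of $Lu=0$ in the cell, with frequency $\xi$ in $t$. If $u=0$ at $x=1$, then its energy in $\{x\ge\frac34\}$ is at most $\epsilon(\xi)^2$ times its total energy. If $u=0$ at $x=0$, the same holds for $\{x\le\frac14\}$.*

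*Proof.* On such functions $(X_1,\gamma^{-1}X_2)$ acts as the magnetic gradient
$$\nabla'=d+2\pi i\xi\Big(\sum\theta_j\mathfrak a_j-\lambda^{-1}dy\Big).$$
Suppose that $\|\theta_j\xi\|_*\ge\frac18$. In a square of $S_j$, consider the annulus with radii $l_j/16$ and $l_j/8$ about a mark. The flux through each of its circles is $\pm\theta_j\xi$. Fourier series on these circles give $\int|u|^2\le Cl_j^2\int|\nabla'u|^2$ over the annulus, as in [LW] and [CF, §3]. Since $|\nabla|u||\le|\nabla'u|$, Poincaré's inequality extends this bound to the square. Summing over the squares, we get
$$\int_{S_j}|u|^2\le Cl_j^2\,\mathcal E_j,$$
where $\mathcal E_j$ is the energy over $S_j$ and $C$ is absolute.

Assume that $u=0$ at $x=1$. Test the equation with $\eta u$, where $\eta(x)$ rises linearly from $0$ to $1$ across $S_j$. The energy to the right of $S_j$ is then at most
$$2^{j+2}\int_{S_j}|X_1u|\,|u|\le Cn_0^{-1}\mathcal E_j\le\tfrac13\mathcal E_j,$$
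if $n_0$ is large. So the energy to the right of a point drops by a factor of at least $4$ as the point crosses $S_j$. Multiply these factors over $j$. The other case is symmetric. $\square$

A *site* is a pair $v=(\xi,\pm)$. The sign $+$ refers to the collar $\{\frac34\le x\le1\}$, and $-$ to the collar $\{0\le x\le\frac14\}$. Let $\bar v=(\xi,\mp)$, $\epsilon(v)=\epsilon(\xi)$ and $\langle v\rangle=1+|\xi|$. Define *positions* by
$$p(\xi,+)=\lambda\xi,\qquad p(\xi,-)=\xi .$$
For $v=(\xi,+)$ and $v'=(\xi',-)$, exactly one character $e_{vv'}$ of the interface torus $\{x=0\}$ has $t$-frequency $\xi$ at $x=1$ and $\xi'$ at $x=0$. Extend it to both collars, independently of $x$. There $X_1=\partial_x$, and $X_2$ multiplies $e_{vv'}$ by $2\pi i(p(v)-p(v'))$. Put
$$\nu_{vv'}=\big(b+4\pi^2(p(v)-p(v'))^2\big)^{1/2}.$$

Let $\|f\|_S\le1$ and $u=L^{-1}f$. Let $c_{vv'}$ be the Fourier coefficients of the trace of $u$ on the interface, with the order of the indices immaterial. Define
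$$Y(v)=\sum_{v'}\nu_{vv'}|c_{vv'}|,$$
the sum being over the sites of opposite sign.

**Lemma 8.2.** *There is a function $k(r)=C_0e^{-b^{1/4}/2}e^{-\sqrt{|r|}}$, with $C_0$ absolute, such that $Y$ is bounded and*
$$Y(v)\le\sum_{v'}k\big(p(v)-p(v')\big)\big(Y(v')+\epsilon(v')Y(\bar v')\big)+C_S\langle v\rangle^{1-S}. \tag{8.1}$$
*Here $v'$ runs over all sites. Moreover $\|u_\xi\|\le CY(\xi,+)+CY(\xi,-)+\|f_\xi\|$.*

*Proof.* Let $E(v)^2$ be the energy of $u_\xi$ in the collar of $v$, so that $E(v)\le1$. Let $r$ be the signed distance in $x$ from the interface. Take a cutoff $\eta(r)$ equal to $1$ for $|r|\le\frac18$ and supported in $|r|<\frac14$. With $\nu=\nu_{vv'}$, put
$$\phi^0=\eta(r)e^{-\nu|r|}e_{vv'},\qquad\phi=\phi_{vv'}=(1-G)_+\,\phi^0 .$$
The function $\phi$ vanishes over the holes, so $X_3\phi=0$. It has trace $e_{vv'}$, and on each side it has the same $t$-frequency as $e_{vv'}$. By (7.1),
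$$Q_0(\phi-\phi^0,\phi-\phi^0)^{1/2}\le C\nu\sum_i2^{-i}e^{-\nu d_i-1/d_i}\le C\nu e^{-2\sqrt\nu}.$$
In particular $Q(\phi,\phi)^{1/2}\le C\nu$. Integration by parts in $r$ gives
$$Q_0(u,\phi^0)=2\nu c_{vv'}+O(\nu e^{-\nu/8})\big(E(v)+E(v')\big).$$
The constants here are absolute. Since $\langle f,\phi\rangle=Q_0(u,\phi)$, we obtain
$$\nu|c_{vv'}|\le k\big(p(v)-p(v')\big)\big(E(v)+E(v')\big)+|\langle f,\phi\rangle| \tag{8.2}$$
with $k$ of the stated form.

Integration by parts along the torus gives $|\langle f,\phi^0\rangle|\le C_S(1+|\xi|+|\xi'|)^{-S}$. Also $\|f_\xi\|\le C_S(1+|\xi|)^{-S}$, and
$$|\langle f,\phi-\phi^0\rangle|\le k\big(p(v)-p(v')\big)\big(\|f_\xi\|+\|f_{\xi'}\|\big).$$
So the last terms in (8.2) have sum over $v'$ at most $C_S\langle v\rangle^{1-S}$. In particular $Y$ is bounded.

Next write $u_\xi=u^0+u^++u^-$ in the cell. Here $u^0$ solves $Lu^0=f_\xi$ with zero boundary values. Each of $u^\pm$ solves the homogeneous equation, agrees with $u_\xi$ at the corresponding end, and vanishes at the other end.

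The energy of $u^0$ is at most $\|f_\xi\|^2$. For $v=(\xi,\pm)$, the sum $\sum_{v'}c_{vv'}\phi_{vv'}$, restricted to the collar of $v$, has the boundary values of $u^\pm$. By Dirichlet's principle, the energy of $u^\pm$ is at most $CY(v)^2$. This proves the bound for $\|u_\xi\|$. With Lemma 8.1 it also gives
$$E(v)\le C\big(Y(v)+\epsilon(v)Y(\bar v)\big)+\|f_\xi\|,$$
with $C$ absolute. Insert this in (8.2), sum over $v'$, and enlarge $C_0$. $\square$

The positions of the sites of either sign are separated by at least $1$. So we may now fix $b$, independently of $\lambda$, such that $\sum_{v'}k(p(v)-p(v'))\le\frac18$ for all $v$. Note that $k$ and $C_S$ do not depend on the $\theta_j$.

**Lemma 8.3.** *Let $\theta$ be uniformly distributed in $[0,\vartheta]$. Let $\xi_1,\dots,\xi_n$ satisfy $|\xi_1|\ge2/\vartheta$ and $|\xi_{i+1}|\ge8|\xi_i|$. Then*
$$\mathbb E\,2^{-\#\{i\,:\,\|\theta\xi_i\|_*\ge1/8\}}\le(3/4)^n .$$

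*Proof.* The set $U_i=\{\theta:\|\theta\xi_i\|_*<\frac18\}$ consists of intervals of length $1/(4|\xi_i|)$ centered at the points of $\xi_i^{-1}\mathbb Z$. An interval of length $l\ge2/|\xi_i|$ meets at most $2l|\xi_i|$ of them, and these have total length at most $l/2$. By induction, $\bigcap_{i\in I}U_i$ has probability at most $2^{-|I|}$ for every index set $I$. Now expand the product $\prod_i\frac12(1+\mathbf 1_{U_i})$. $\square$

*Proof of Proposition 7.1.* Put $s=S-1$. A *path* starts at a site and makes finitely many steps. Each step is a *hop* from $v$ to some $v'$, with weight $k(p(v)-p(v'))$, possibly followed by a *crossing* from $v'$ to $\bar v'$, with weight $\epsilon(v')$. The weight of a path is the product of these factors.

The total weight of one step is at most $\frac14$, and $Y$ is bounded. Iterating (8.1) therefore gives
$$Y(v)\le C_S\,\mathcal Y(v),\qquad\mathcal Y(v)=\sum_{\text{paths from }v}(\text{weight})\,\langle v_{\rm end}\rangle^{-s}.$$
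The random variable $\mathcal Y(v)$ does not depend on $f$. We claim that
$$\mathbb E\,\mathcal Y(v)\le C_S\langle v\rangle^{-s}. \tag{8.3}$$

Choose $J$ with $(3/4)^{J/2}\le(16\lambda)^{-s}$. Then choose $P\ge1$ such that $P\ge2/\vartheta_j$ for all $j\le J$, and such that for all $v$,
$$\sum_{v'}k\big(p(v)-p(v')\big)\big(1+|p(v)-p(v')|/P\big)^s\le\tfrac14. \tag{8.4}$$

Fix a path. Let $n$ be the number of ranges $8^iP\le|\xi|<8^{i+1}P$, $i\ge0$, in which it makes a crossing. We can select at least $n/2$ crossings whose frequencies satisfy the hypothesis of Lemma 8.3 for each $j\le J$. By independence, the expected product of the crossing weights is at most
$$(3/4)^{Jn/2}\le(16\lambda)^{-sn}.$$

Now follow $\log(P+|p|)$ along the path. A hop of size $r$ changes it by at most $\log(1+|r|/P)$. All the crossings in a single range take place within one interval of length $\log(16\lambda)$, and so do all those with $|\xi|<P$. The interval between the initial and final values is covered by the intervals swept out by hops and crossings. Hence
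$$\frac{P+|p(v)|}{P+|p(v_{\rm end})|}\le(16\lambda)^{n+1}\prod_{\rm hops}(1+|r|/P).$$
So the expected contribution of the path to $\mathcal Y(v)$ is at most
$$C_S\langle v\rangle^{-s}\prod_{\rm hops}k(r)(1+|r|/P)^s .$$
By (8.4), these products sum to at most $2^{-m}$ over the paths with $m$ steps. This proves (8.3).

It follows that almost surely $\sum_v\langle v\rangle^{S-3}\mathcal Y(v)<\infty$ for every $S\ge3$. By Lemma 8.2, we then have in the cell
$$\|\partial_t^{S-3}L^{-1}f\|\le C\|f\|_S. \tag{8.5}$$

To pass to full regularity, lift to the cover $\tilde M=\mathbb R\times\mathbb T^2$. The lift of $u=L^{-1}f$ is a locally finite sum of translates of $u\mathbf 1_{[0,1]}(x)$ under deck transformations. By (8.5), the latter function is microlocally in $H^{S-3}$ wherever the symbol of $\partial_t$ is nonzero. That symbol is nonzero on the characteristic set of $L$, because $X_1,X_2,\partial_t$ form a frame.

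The characteristic set is invariant under deck transformations. So $u$ is microlocally in $H^{S-3}$ there, and elsewhere this holds by ellipticity. Thus $u\in H^{S-3}$, and the closed graph theorem completes the proof. $\square$

## 9. Failure of Exact Regularity

*Proof of Proposition 7.2.* Suppose that $L^{-1}$ is bounded on $H^s$, where $\lambda^s>e^\kappa$. We work on $\tilde M$, and give each cell $\{k\le x\le k+1\}$ its own coordinates $(y,t)$.

*Step 1: almost invariant phases.* Choose $(m_n,\xi_n)$ as in (7.2). Since $\lambda$ is irrational, $|\xi_n|\to\infty$. Extend the character with this frequency from the cell $k=0$ to $\tilde M$, independently of $x$. In the $k$th cell its frequency $(m_{n,k},\xi_{n,k})$ consists of fixed integer combinations of $m_n$ and $\xi_n$. By (7.2) and the last condition in (7.3), for each fixed $k$,
$$m_{n,k}-\xi_{n,k}/\lambda\to0,\qquad\sum_jK_j\|\theta_j\xi_{n,k}\|_*\to0,\qquad\xi_{n,k}/\xi_n\to\lambda^k .$$

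In the $k$th cell, let $\nu_j$ be an integer nearest to $\theta_j\xi_{n,k}$, and define
$$e_n=e^{2\pi i(m_{n,k}y+\xi_{n,k}t)}\prod_{j:\,\nu_j\ne0}\chi_j\,g_j^{-\nu_j}.$$
The product is finite. The function $e_n$ is smooth on $\tilde M$, satisfies $|e_n|\le1$, and is unimodular off the holes. In each fixed cell,
$$|X_1e_n|+|X_2e_n|\le o(1)\,\big(1+\omega|\xi_{n,k}|\big). \tag{9.1}$$
Indeed, the terms in which no $\chi_j$ is differentiated are $o(1)$ by the limits above. For each fixed $j$ we have $|\nabla\chi_j|\le C_j\omega$. If $\nu_j\ne0$, then $|\xi_{n,k}|\ge1/(2\vartheta_j)$, so (7.3) gives $|\nabla\chi_j|\le2^{1-j}\omega|\xi_{n,k}|$. The gradients $\nabla\chi_j$ have disjoint supports, and (9.1) follows.

*Step 2: a limit problem.* Let $F\ge0$ be smooth and compactly supported in $\{\frac34<x<1\}$. Regard $f_n=e_nF$ as a function on $M$, and let $u_n$ be the lift of $L^{-1}f_n$. Its energy in each cell is bounded independently of $n$ and of the cell. Pass to a subsequence such that $\bar e_nu_n\to w$ and $\bar e_nX_iu_n\to w_i$, for $i=1,2$, weakly in $L^2_{\rm loc}$.

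Suppose that $h_n(x,y)$ satisfies $|h_n|\le o(1)(1+\omega|\xi_{n,k}|)$. Then for smooth $\varphi$, the pairing of $u_n$ with $h_ne^{2\pi i\xi_{n,k}t}\varphi$ over the $k$th cell tends to zero. To see this, split $h_n$ according to the two terms of its bound, and in the second part integrate by parts in $t$, using the bound on $X_3u_n$.

Applied to $X_ie_n$, this shows that $w_i=X_iw$. Applied to $e_n\mathbf 1_{\{\omega>c\}}$, it shows that $w=0$ over the holes. Thus $w$ belongs to the space
$$\mathcal W=\{w\in L^2_{\rm loc}:X_1w,X_2w\in L^2_{\rm loc},\ w=0\text{ over the holes}\},$$
and its energy is uniformly bounded on the cells.

If $\varphi\in\mathcal W$ has compact support, then $X_3(e_n\varphi)=0$, and $e_n\varphi$ is an admissible test function for $u_n$. By (9.1) we obtain in the limit
$$Q_0(w,\varphi)=\langle F,\varphi\rangle. \tag{9.2}$$
The translates of $f_n$ to other cells contribute nothing, by the Riemann–Lebesgue lemma.

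Replace $w$ by its real part. We may test (9.2) with $e^{-|x|}w_-$, where $w_-$ is the negative part of $w$, because of the uniform energy bounds. This gives
$$\int e^{-|x|}\big(|X_1w_-|^2+bw_-^2\big)\le\int e^{-|x|}\,|X_1w_-|\,w_- .$$
Hence $w\ge0$.

We now use the assumed bound, which gives $\|L^{-1}f_n\|_s\le C|\xi_n|^s$. For smooth $\varphi$ supported in $\{\frac34<x-k<1\}$, viewed on $M$, we have
$$\limsup_n|\xi_{n,k}|^s\|e_n\varphi\|_{-s}\le C\|\varphi\| .$$
Therefore
$$\|w\|_{L^2(3/4<x-k<1)}\le C\lambda^{-ks}\qquad(k\ge0). \tag{9.3}$$

*Step 3: a subsolution.* On the cell $k=0$ put
$$\Phi=(e^{\kappa x}-e^\kappa G)_+,$$
and extend $\Phi$ so that the unit deck translation multiplies it by $e^\kappa$. Then $\Phi\in\mathcal W$.

It is the limit in $H^1_{\rm loc}$ of the similarly extended functions $\Phi_n=(e^{\kappa x}-e^\kappa\sum_{i\le n}c_iG_i)_+$. These vanish near $z_1,\dots,z_n$ and equal $e^{\kappa x}$ near the interfaces. In the cell $k=0$, wherever $\Phi_n>0$, (7.1) and $\kappa^2=b+1$ give
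$$(X_1^2+X_2^2-b)\Phi_n=(\Delta_\gamma-b)\Phi_n\ge e^{\kappa x}-1\ge0 .$$
By Kato's inequality $\Phi_n$ is a subsolution, and hence so is $\Phi$. Thus $Q_0(\psi,\Phi)\le0$ for all nonnegative $\psi\in C_0^\infty$. By Friedrichs' lemma, the same holds for nonnegative compactly supported $\psi\in\mathcal W$.

The trace of $\Phi$ at $x=1$ is $e^\kappa$, so we may choose $F$ with $\langle F,\Phi\rangle>0$. Let $\eta_k(x)$ be a cutoff that rises from $0$ to $1$ on $(-k-1,-k)$ and falls to $0$ on $(k+\frac34,k+1)$. By (9.2) and (9.3), for $k\ge1$,
$$\langle F,\Phi\rangle=Q_0(\eta_kw,\Phi)-\int w\,(\eta_k''\Phi+2\eta_k'X_1\Phi)\le Ce^{-\kappa k}+Ce^{\kappa k}\lambda^{-ks}.$$
The right side tends to zero as $k\to\infty$, a contradiction. $\square$

*Proof of Theorem 1.2 for $n>3$.* Consider $L-\Delta$ on $M\times\mathbb T^{n-3}$. It satisfies (1.1)–(1.3). Functions independent of the new variables show that it is not exactly regular in $H^s$ for $s\ge\delta$.

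On a Fourier mode of $\mathbb T^{n-3}$ it acts as $L+\mu$ with $\mu\ge0$. Lemmas 8.1 and 8.2 hold with $b+\mu$ in place of $b$, with the same kernel $k$ and the same constants. So (8.5) holds uniformly in $\mu$, and hence on the product. The symbol of $\partial_t$ is still nonzero on the characteristic set, and the rest of the argument is unchanged. $\square$

## 10. Concluding Remarks

1. For a simple instance of Theorem 2.3, take $L$ positive, elliptic off $J=[-1,1]\times\{0\}$, and equal near $J$ to
$$1-\partial_x^2-\partial_t\big(t^2+\phi(x)\big)\partial_t .$$
Here $\phi$ vanishes on $[-1,1]$ and is positive elsewhere. Then $s_m^2=\frac54+\frac14\pi^2(m+1)^2$.

2. In [C1] the coefficient $q$ is written as $a^2$, with $\partial_ta\ne0$ on $J$. The zero set of such an $a$ continues past the ends of $J$. To have ellipticity off $J$, one must add a term such as $\phi(x)$ above, and we have read [C1] with this adjustment.

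3. Theorem 2.3 shows that smooth data have solutions in $H^s$ for every $s<s_*$, and that for every $s>s_*$ some do not. Exact regularity fails at $s=s_*$. We have not decided whether some *smooth* datum must have a solution outside $H^{s_*}$.

4. Theorem 1.1 assumes real coefficients. Theorem 1.2 answers the question in [C1, §9] about selfadjoint second-order operators, but it makes no assertion about Kohn's original question for the $\bar\partial$-Neumann problem.
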